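\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}

\title[A beam with a nonlinear spring and a degenerate damper]{Finite-energy asymptotics of an Euler-Bernoulli beam with a nonlinear spring and a degenerate damper at the tip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a clamped beam whose tip payload is tied to a nonlinear spring and a nonlinear damper. We prove that every finite-energy solution approaches the equilibria, up to one explicit periodic mode, if the damper vanishes at most to order $p\le6$ and the spring has H\"older regularity $p/3$. For classical solutions we find the optimal decay exponent when $p<10/3$. Some lower bound on the damper is indispensable: for almost every payload we construct a smooth increasing spring and a smooth strictly increasing damper for which one solution tends weakly to zero but does not lose its energy.
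\end{abstract}

\maketitle

\section{Introduction}

An Euler-Bernoulli beam with one clamped end and a rigid body at the other is a standard model for masts, robot arms and wind turbine towers. A damper acting on the body is weak, because the body hardly moves in the high modes. Even the linear system is not exponentially stable. The basic question is whether the damper still brings every motion of finite energy to rest.

If the spring is linear and the damper is monotone, the evolution is contractive, and precompactness of the trajectories follows from classical arguments \cite{DS}; see also \cite{CZ}. Without contractivity one often obtains only weak convergence \cite{Sl,Ha}, although strong convergence is known for some one-dimensional wave equations \cite{PV}. Decay rates for the beam with payload are studied in \cite{FP,Zh} for linear feedback. Paunonen and Seifert \cite{PS} obtain rates for monotone dampers that are nondegenerate at the origin, with no nonlinear spring.

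A nonlinear spring destroys contractivity. Mileti\'c, St\"urzer and Arnold \cite{MSA} studied this case for a spring law $k_1$ and a monotone damping law $k_2$, both in $W^{2,\infty}_{\rm loc}$, with $|k_2(s)|\ge Ks^2$ near $0$. Their main theorem describes the limit of all \emph{classical} solutions. They left open whether mild solutions converge \cite[Remark 5.10]{MSA}. The sequel \cite{MSAK} has the same restriction for nonlinear springs.

We prove convergence for all mild solutions, under weaker hypotheses. For the springs of \cite{MSA} it suffices that $|k_2(s)|\ge Ks^6$, and for Lipschitz springs that $|k_2(s)|\ge K|s|^3$. The damper need not be monotone. We also give a sharp rate for classical solutions. One might expect that the lower bound on $k_2$ can be dropped altogether, as it can for a linear spring and a monotone damper. We show that this is false, even for smooth monotone laws. We do not determine whether the exponent $6$ is optimal.

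The convergence proof replaces the time derivative used in \cite{MSA} by time differences of step $h$. These measure the energy above frequency $1/h$, much as increments do in the proof of energy conservation for the Euler equations \cite{CET}. As long as much energy lies below that frequency, an observability inequality forces the damper to dissipate at a rate that dominates the flux. The passage from weak observability to decay rates follows \cite{AT,ABE,PS}. The counterexample is built by successive resonant perturbations, in the spirit of Anosov and Katok \cite{AK}. Resonant transfer of energy to high modes is familiar from Hamiltonian equations \cite{CKSTT}.

Section \ref{s2} presents the model and the assumptions, and Section \ref{s3} the functional setting and the main results. Convergence is proved in Section \ref{s4}, the rate in Section \ref{s5}, and the counterexample is constructed in Section \ref{s6}. The spectral computations are collected in two appendices.

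\section{Preliminaries and the model}\label{s2}

By scaling we take the length, density and stiffness of the beam equal to $1$. The payload has mass $m>0$ and moment of inertia $J>0$. With $z(t):=u(t,1)$, the deflection $u$ satisfies
\begin{equation}\label{pde}
\begin{aligned}
u_{tt}+u''''&=0, & u(t,0)=u'(t,0)&=0,\\
Ju'_{tt}(t,1)+u''(t,1)&=0, & m\ddot z-u'''(t,1)&=f:=-k_1(z)-k_2(\dot z).
\end{aligned}
\end{equation}
The potential energy of the static deflection with tip position $s$ is
\[
U(s):=\tfrac32s^2+\int_0^sk_1 .
\]
The letters $c,C$ denote positive constants that may change from line to line. For $0<q\le1$ let $\mathrm{Lip}^q$ be the class of locally $q$-H\"older functions. For $1<q\le2$ it is the class of functions with derivative in $\mathrm{Lip}^{q-1}$. Thus $\mathrm{Lip}^2=W^{2,\infty}_{\rm loc}$.

\begin{assumption}\label{A1}
The functions $k_1,k_2$ are continuous, $U(s)\to\infty$ as $|s|\to\infty$, and $sk_2(s)>0$ for $s\ne0$.
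\end{assumption}

\begin{assumption}\label{A2}
There are $p\in[1,6]$ and $K,\delta>0$ such that $k_1\in\mathrm{Lip}^{p/3}$ and, for $|s|\le\delta$ and $0\le\theta\le1$,
\begin{align}
|k_2(s)|&\ge K|s|^p,\label{low}\\
|k_2(s)|&\ge K|k_2(\theta s)|.\label{qm}
\end{align}
\end{assumption}

Condition \eqref{qm} holds, after decreasing $K$, if $k_2$ is nondecreasing or if $|k_2(s)|\asymp|s|^p$ near $0$. The hypotheses of \cite{MSA} imply both assumptions with $p=2$.

\section{The evolution equation and main results}\label{s3}

We use the setting of \cite{MSA}. The real Hilbert space $\HH$ consists of all $y=[u,v,\xi,\psi]^\top\in H^2(0,1)\times L^2(0,1)\times\R^2$ with $u(0)=u'(0)=0$, and
\[
\|y\|^2=\int_0^1\big((u'')^2+v^2\big)\,dx+\frac{\xi^2}J+\frac{\psi^2}m .
\]
Let $Ay=[v,-u'''',-u''(1),u'''(1)]^\top$. Its domain consists of those $y$ with $u\in H^4$, $v\in H^2$, $v(0)=v'(0)=0$, $\xi=Jv'(1)$ and $\psi=mv(1)$. This operator is skew-adjoint with compact resolvent \cite[Proposition A.1]{MSA}. Put
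\[
B:=[0,0,0,1]^\top,\qquad \ee:=[\tfrac12(3x^2-x^3),0,0,0]^\top .
\]
Then $A\ee=-3B$, $\|\ee\|^2=3$ and $\la y,\ee\ra=3u(1)$. System \eqref{pde} becomes
\begin{equation}\label{ivp}
y_t=Ay+Bf,\qquad y(0)=y_0 .
\end{equation}
For a mild solution $z=\la y,\ee\ra/3$ is $C^1$, and $\dot z=\la y,B\ra$. For every continuous force $f$ we have $\frac d{dt}\|y\|^2=2f\dot z$. Hence
\begin{equation}\label{V}
V:=\tfrac12\|y\|^2+\int_0^zk_1=\tfrac12\|y-z\ee\|^2+U(z)\quad\text{satisfies}\quad\dot V=-\dot zk_2(\dot z).
\end{equation}
Under Assumption \ref{A1}, local mild solutions exist by Schauder's theorem, since the nonlinearity has rank one. By \eqref{V} they are global and bounded. They are unique if $k_1,k_2$ are locally Lipschitz. They are classical if $k_1,k_2\in C^1$ and $y_0\in D(A)$ \cite[Section 6.1]{Pa}. The equilibria are the states $s\ee$ with $s\in\mathcal E:=\{s:U'(s)=0\}$.

We need the modes of the beam with an additional linear spring of stiffness $\kappa\in[0,2]$. They solve
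\begin{equation}\label{eig}
\begin{gathered}
\phi''''=\omega^2\phi,\qquad\phi(0)=\phi'(0)=0,\\
\phi''(1)=J\omega^2\phi'(1),\qquad-\phi'''(1)=(m\omega^2-\kappa)\phi(1).
\end{gathered}
\end{equation}
Let $0<\omega_1\le\omega_2\le\dots$ be the frequencies. Choose the modes $\phi_n$ orthonormal for $(u,\phi)_*=\int u\phi+mu(1)\phi(1)+Ju'(1)\phi'(1)$, with $b_n:=\phi_n(1)\ge0$. The coordinates
\[
a_n:=\int_0^1v\phi_n\,dx+\xi\phi_n'(1)+\psi\phi_n(1)+i\omega_n(u,\phi_n)_*
\]
identify $\HH$, normed by $\|y\|_\kappa^2=\|y\|^2+\kappa u(1)^2$, isometrically with complex $\ell^2$. In these coordinates
\begin{equation}\label{modal}
\dot a_n=i\omega_na_n+b_n(f+\kappa z),\qquad z=\sum\frac{b_n}{\omega_n}\operatorname{Im}a_n,\qquad\dot z=\sum b_n\Real a_n,
\end{equation}
and $\sum b_n^2=1/m$. We take $\kappa=0$ except in Section \ref{s6} and the appendices. The exceptional moments of inertia found in \cite{MSA} form the set
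\[
\mathscr J:=\Big\{\frac{(-1)^\ell+\cosh\ell\pi}{(\ell\pi)^3\sinh\ell\pi}:\ell\in\mathbb N\Big\}.
\]

\begin{lemma}\label{spec}
Let $\kappa=0$, or let $J\notin\mathscr J$ and $\kappa\in[0,2]$. The frequencies are simple, and $\omega_{n+1}-\omega_n\ge c$. Uniformly in $\kappa$, we have $\omega_n=\pi^2n^2+O(n)$, and $b_n\asymp1/n$ for large $n$. Exactly one $b_n$ vanishes if $J\in\mathscr J$, and none vanishes otherwise.
\end{lemma}

The proof is in Appendix \ref{appA}. Let $\Pi$ be the orthogonal projection onto the mode with $b_n=0$, and $\Pi=0$ if $J\notin\mathscr J$. Our first main result is the following.

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold, let $y_0\in\HH$, and let $y$ be a mild solution of \eqref{ivp}. Then
\[
\lim_{t\to\infty}\|y(t)-z(t)\ee-e^{tA}\Pi y_0\|=0,
\]
and the limit points of $z$ form a compact interval, possibly a point, in $\mathcal E$. In particular, the trajectory is precompact. If $\mathcal E$ has empty interior, there is $z_*\in\mathcal E$ such that:
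\begin{enumerate}
\item[(i)] if $J\notin\mathscr J$, then $y(t)\to z_*\ee$;
\item[(ii)] if $J\in\mathscr J$, then $y(t)$ approaches the periodic solution $z_*\ee+e^{tA}\Pi y_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $sk_1(s)\ge0$, then $\mathcal E=\{0\}$, and we obtain the conclusion of \cite[Theorem 3.11]{MSA} for all mild solutions. That theorem assumes only $\int_0^sk_1\ge0$, which does not exclude other equilibria. For example, $k_1(s)=16s(s-1)(s-2)$ has $\int_0^sk_1=4s^2(s-2)^2$ and $\mathcal E=\{0,\frac54,\frac74\}$. So the statement in the arXiv version of \cite{MSA} needs the extra hypothesis $\mathcal E=\{0\}$. The interpolation inequality in the proof of its Proposition 5.5 lacks a lower order term.
\end{remark}

\begin{theorem}\label{T2}
Let Assumption \ref{A1} hold. Let $k_1\in W^{2,\infty}_{\rm loc}$, and let $k_2\in C^1$ be nondecreasing and satisfy \eqref{low} with $1\le p<10/3$. If $y_0\in D(A)$ and $z$ has a limit point $z_*$ with $U''(z_*)>0$, then
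\[
\|y(t)-z_*\ee-e^{tA}\Pi y_0\|=O\big(t^{-2/(3p-1)}\big).
\]
For $k_1=0$ and $k_2(s)=|s|^{p-1}s$, no larger exponent is valid for all $y_0\in D(A)$.
\end{theorem}

The last result shows that \eqref{low} cannot be omitted from Theorem \ref{T1}.

\begin{theorem}\label{T3}
For all but countably many $J>0$ and, given such a $J$, for all but countably many $m>0$, the following holds. There are $y_0\in\HH$ and $k_1,k_2\in C^\infty(\R)$ with
\[
k_1(0)=0,\qquad1\le k_1'\le2,\qquad k_2\text{ odd},\qquad k_2'(s)>0\ \text{ for }s\neq0,
\]
such that the solution of \eqref{ivp} converges weakly to $0$, but $\inf_{t\ge0}\|y(t)\|>0$.
\end{theorem}

\section{Precompactness and convergence of mild solutions}\label{s4}

The projection $\Pi$ commutes with $A$ and annihilates $B$ and $\ee$. Hence $y-e^{tA}\Pi y_0$ is again a solution, with the same $z$. In Sections \ref{s4} and \ref{s5} we may therefore assume $\Pi y_0=0$. We write
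\[
w:=y-z\ee,\qquad\delta_hg(t):=g(t+h)-g(t),\qquad\Delta(t):=\int_t^\infty\dot zk_2(\dot z),
\]
and we let $P_\Omega$ be the projection onto the modes with $\omega_n\le\Omega$. By \eqref{V}, $\Delta(t)\to0$.

\begin{lemma}\label{obs}
There are $T_0\ge1$ and $C$ with the following property. Let $y$ be a mild solution of $y_t=Ay+Bg$ with $\Pi y(0)=0$, and let $\zeta=\la y,B\ra$. Then, for all $\Omega>0$,
\[
\|P_\Omega y(0)\|^2\le C\big(\Omega\|\zeta\|^2_{L^2(0,T_0)}+\|g\|^2_{L^2(0,T_0)}\big).
\]
\end{lemma}

\begin{proof}
The numbers $\pm\omega_n$ are uniformly separated. By Ingham's inequalities \cite{In} there is $T\ge1$ such that
\[
\int_0^T\Big|\sum\Real(c_ne^{i\omega_nt})\Big|^2dt\asymp\sum|c_n|^2 .
\]
Put $T_0=T+1/\omega_1$. By \eqref{modal}, $\zeta=\zeta_0+\zeta_1$, where
\[
\zeta_0(t)=\sum b_n\Real(a_n(0)e^{i\omega_nt}),\qquad\zeta_1(t)=\int_0^t\gamma(s)g(t-s)\,ds,
\]
and $\gamma(s)=\sum b_n^2\cos\omega_ns$ is bounded. For $0<h\le1/\omega_1$, Lemma \ref{spec} gives
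\[
\|\delta_h\gamma\|_{L^2(0,T)}^2\le C\sum b_n^4\min(1,h\omega_n)^2\le Ch^{3/2}.
\]
Moreover,
\[
\delta_h\zeta_1(t)=\int_0^t\delta_h\gamma(s)g(t-s)\,ds+\int_0^h\gamma(s)g(t+h-s)\,ds .
\]
Thus $\|\delta_h\zeta_1\|_{L^2(0,T)}\le Ch^{3/4}\|g\|_{L^2}$. Since $b_n^2\ge c/\omega_n$ whenever $a_n(0)\ne0$, we get
\[
h\sum_{1\le h\omega_n<2}|a_n(0)|^2\le C\|\delta_h\zeta_0\|^2_{L^2(0,T)}\le C\big(\|\zeta\|_{L^2}^2+h^{3/2}\|g\|_{L^2}^2\big).
\]
Divide by $h$ and sum over $h=2^{-j}/\omega_1\ge1/\Omega$, $j\ge0$.
\end{proof}

\begin{lemma}\label{weak}
Under Assumption \ref{A1}, we have $\dot z\to0$, $U'(z)\to0$ and $w\rightharpoonup0$ as $t\to\infty$. Moreover, $\|w(t)\|$ has a limit.
\end{lemma}

\begin{proof}
Each $a_n$ is Lipschitz in time, and the series for $\dot z$ in \eqref{modal} converges uniformly. So $\dot z$ is bounded and uniformly continuous. As $\dot zk_2(\dot z)$ is integrable, $\dot z\to0$.

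Let $t_j\to\infty$, $y(t_j)\rightharpoonup y^*$ and $z(t_j)\to z^*$. Then $f(t_j+\cdot)\to f^*:=-k_1(z^*)$ locally uniformly. By Duhamel's formula,
\[
y(t_j+t)\rightharpoonup\tfrac13f^*\ee+e^{tA}\big(y^*-\tfrac13f^*\ee\big).
\]
The limit is orthogonal to $B$ for all $t\ge0$. Lemma \ref{obs} with $g=0$ gives $y^*=\frac13f^*\ee$. Hence $y^*=z^*\ee$ and $U'(z^*)=0$.

The limit points of $z$ form an interval on which $U'=0$, so $U(z(t))$ converges. By \eqref{V}, so does $\|w(t)\|$.
\end{proof}

From now on all times are so large that $|\dot z|\le\delta$. The next lemma bounds the flux of energy to high frequencies.

\begin{lemma}\label{flux}
Let Assumption \ref{A1} and \eqref{qm} hold, and let $k_1\in\mathrm{Lip}^q$ with $0<q\le2$. For $0<s\le1$ and $t_1\le t_2$,
\[
\|\delta_sy(t_2)\|^2\le\|\delta_sy(t_1)\|^2+Cs^2+Cs^q\int_{t_1}^{t_2+s}|\dot z|^{q+1}+C\Delta(t_1).
\]
The last term can be omitted if $k_2$ is nondecreasing.
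\end{lemma}

\begin{proof}
Put $\alpha=z(t)$ and $\beta=z(t+s)$. Then
\[
\frac12\frac d{dt}\|\delta_sy\|^2=-(\dot\beta-\dot\alpha)\big(k_2(\dot\beta)-k_2(\dot\alpha)\big)-(\dot\beta-\dot\alpha)\big(k_1(\beta)-k_1(\alpha)\big).
\]
The first term is nonpositive if $k_2$ is nondecreasing or if $\dot\alpha\dot\beta\le0$. Otherwise it is at most $\dot\alpha k_2(\dot\beta)+\dot\beta k_2(\dot\alpha)$. By \eqref{qm}, this is at most $C(\dot\alpha k_2(\dot\alpha)+\dot\beta k_2(\dot\beta))$, whose integral is bounded by $C\Delta(t_1)$.

For the second term, put $\varrho=0$ if $q\le1$, and $\varrho=\frac12(\beta-\alpha)(k_1(\beta)-k_1(\alpha))$ if $q>1$. In the latter case both $(\beta-\alpha)k_1'(\alpha)$ and $(\beta-\alpha)k_1'(\beta)$ equal $k_1(\beta)-k_1(\alpha)+O(|\beta-\alpha|^q)$. So in both cases $|\varrho|\le Cs^2$ and
\[
\big|(\dot\beta-\dot\alpha)(k_1(\beta)-k_1(\alpha))-\dot\varrho\big|\le C(|\dot\alpha|+|\dot\beta|)|\beta-\alpha|^q.
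\]
Now integrate, using H\"older's inequality and
\[
\|\delta_sz\|_{L^{q+1}(t_1,t_2)}\le s\|\dot z\|_{L^{q+1}(t_1,t_2+s)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{weak} it remains to prove that $\beta:=\lim\|w(t)\|$ is zero. Suppose $\beta>0$. For $0<h\le1$ define
\[
\theta_h(t):=\max_{0\le s\le h}\|\delta_sy(t)\|.
\]
This is continuous in $t$, and it tends to $0$ as $h\to0$ for fixed $t$.

\underline{\emph{Step 1:}} We show that there are $c>0$ and $t_*$, independent of $h$, such that
\begin{equation}\label{diss}
t\ge t_*,\quad\theta_h(t)\le\beta/2\qquad\Longrightarrow\qquad\int_t^{t+T_0}\dot zk_2(\dot z)\ge ch^{(p+1)/2}.
\end{equation}
The function $s\mapsto y(t+s)-z(t)\ee$ starts at $w=w(t)$ and solves the linear equation with force $g(s)=f(t+s)-3z(t)$. By Lemma \ref{weak}, $\sup_{[0,T_0]}|g|=o(1)$ as $t\to\infty$. Thus $\|e^{sA}w-w\|\le\beta/2+o(1)$ for $s\le h$. Averaging over $s$ gives
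\[
\|w\|-\frac\beta2-o(1)\le\Big\|\frac1h\int_0^he^{sA}w\,ds\Big\|\le\|P_\Omega w\|+\frac2{h\Omega}\|w\|.
\]
For $\Omega=16/h$ and large $t$ we obtain $\|P_\Omega w\|\ge\beta/4$. Lemma \ref{obs} then gives $\|\dot z\|_{L^2(t,t+T_0)}^2\ge ch$. H\"older's inequality and \eqref{low} yield \eqref{diss}.

\underline{\emph{Step 2:}} Let $t_1\ge t_*$, and suppose that $\theta_h\le\beta/2$ on $[t_1,t_2]$. Summing \eqref{diss} over consecutive intervals of length $T_0$, we find
\begin{equation}\label{time}
(t_2-t_1+1)\,h^{(p+1)/2}\le C\Delta(t_1).
\end{equation}
Apply Lemma \ref{flux} with $q=p/3$. Since $2q+(q+1)=p+1$, for $s\le h$ we have
\[
s^q|\dot z|^{q+1}\le h^{(p+1)/2}+|\dot z|^{p+1}.
\]
With \eqref{low} and \eqref{time} this gives
\[
\theta_h(t_2)^2\le\theta_h(t_1)^2+C\big(h^2+\Delta(t_1)\big),
\]
where $C$ is independent of $h,t_1,t_2$. Choose first $t_1$ large and then $h$ small, so that the right side is less than $\beta^2/4$. By continuity, $\theta_h$ never reaches $\beta/2$ after time $t_1$. So \eqref{time} holds for every $t_2\ge t_1$, which is impossible.
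\end{proof}

\section{Decay rate of classical solutions}\label{s5}

\begin{proof}[Proof of Theorem \ref{T2}]
\underline{\emph{Step 1 (upper bound):}} The point $z_*$ is isolated in $\mathcal E$, so $y\to z_*\ee$ by Theorem \ref{T1}. After a translation we may assume $z_*=0$ and $k_1(0)=0$. Then $V\asymp\|y\|^2$ and $|U'(z)|\asymp|z|$ for $t\ge t_0$, with $t_0$ large. We may also assume $V>0$. Let $F(t):=1+\max_{[t_0,t]}\|y_t\|^2$. Take $q=2$ in Lemma \ref{flux}, divide by $s^2$ and let $s\to0$. This gives the estimate on which \cite{MSA} is based:
\begin{equation}\label{F}
F(t)\le C+C\int_{t_0}^t|\dot z|^3 .
\end{equation}

Fix $t\ge t_0$. The function $\hat y(s)=y(t+s)+\frac13k_1(z(t))\ee$ solves the linear equation with force $g(s)=f(t+s)+k_1(z(t))$. Since $k_1,k_2$ are locally Lipschitz,
\[
\|g\|_{L^2(0,T_0)}\le C\|\dot z\|_{L^2(t,t+T_0)}.
\]
Moreover, $\hat y(0)=w+\frac13U'(z)\ee$ is an orthogonal sum, so $\|\hat y(0)\|^2\asymp V(t)$. Also $\|A\hat y(0)\|^2\le CF(t)$. Lemma \ref{obs} gives, for $\Omega\ge1$,
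\[
V(t)\le C\Omega\|\dot z\|^2_{L^2(t,t+T_0)}+CF(t)\Omega^{-2}.
\]
Take for $\Omega$ a large multiple of $(F/V)^{1/2}$. By \eqref{V} and \eqref{low},
\[
V(t)-V(t+T_0)\ge cF(t)^{-(p+1)/4}V(t)^{1+(3p-1)/4}.
\]
By convexity, $V^{-(3p-1)/4}$ increases by at least $cF(t)^{-(p+1)/4}$ on $[t,t+T_0]$. As $F$ is nondecreasing, for large $t$ we obtain
\begin{equation}\label{rate}
V(t)\le CF(t)^{(p+1)/(3p-1)}\,t^{-4/(3p-1)}.
\end{equation}

It remains to bound $F$. For $p\le2$ the integral in \eqref{F} is bounded by $C\Delta(t_0)$. For $p>2$ and large $\tau\le t$, H\"older's inequality and \eqref{rate} give
\[
\int_\tau^{2\tau}|\dot z|^3\le C\tau^{1-3/(p+1)}V(\tau)^{3/(p+1)}\le CF(t)^{3/(3p-1)}\tau^{1-9/(3p-1)}.
\]
The last exponent is negative since $p<10/3$. Summing over dyadic $\tau$ gives $F\le C+CF^{3/5}$, so $F$ is bounded.

\underline{\emph{Step 2 (optimality):}} Let $k_1=0$ and $k_2(s)=|s|^{p-1}s$. Suppose that $\|y(t)\|=O(t^{-\gamma})$ for all $y_0\in D(A)\cap\ker\Pi$, where $\gamma>2/(3p-1)$. By Baire's theorem, $\|y(t)\|\le C(1+t)^{-\gamma}$ holds uniformly on some ball of this space in the graph norm. Let $\bar y$ be the solution starting at its centre.

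Let $\varphi$ be an undamped oscillation of the $n$-th mode with $\|\varphi\|=cn^{-2}$. Here $c$ is so small that $\bar y(0)+\varphi(0)$ lies in the ball for all large $n$. Let $y$ be the solution with this initial value. The function $\zeta=\la\varphi,B\ra$ is $O(n^{-3})$, and
\[
\frac12\frac d{dt}\|y-\bar y-\varphi\|^2=-\big(k_2(\dot z)-k_2(\dot{\bar z})\big)(\dot z-\dot{\bar z}-\zeta)\le C\zeta^2(|\zeta|+|\dot{\bar z}|)^{p-1}.
\]
Indeed, the middle expression is positive only if $\dot z-\dot{\bar z}$ lies between $0$ and $\zeta$. As in Step 1, H\"older's inequality on dyadic intervals gives $\int_0^t|\dot{\bar z}|^{p-1}\le Ct^{2/(3p-1)}$ for $t\ge1$.

Take $t=n^\sigma$ with $2/\gamma<\sigma<3p-1$. At this time $\|y-\bar y-\varphi\|$, $\|y\|$ and $\|\bar y\|$ are all $o(n^{-2})$. This contradicts $\|\varphi\|=cn^{-2}$.
\end{proof}

\section{Loss of compactness for a flat damper}\label{s6}

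We first use dampers that vanish on an interval $[-r,r]$, so that a high mode can oscillate forever. A small perturbation then moves the energy of this mode to a much higher one, and $r$ can be halved. The transfer uses the following resonances, which are constructed in Appendix \ref{appB}.

\begin{lemma}\label{res}
For all but countably many $J$ and, given such a $J$, for all but countably many $m$, we have $J\notin\mathscr J$ and the following holds. Let $N\in\mathbb N$, and let $I\subset[1,2]$ be an interval of positive length. For every large $M$ there are $\kappa\in I$ and an even integer $k$ such that $\omega_M=k\omega_N$ and the frequencies $\omega_n$, $n\ne M$, are linearly independent over $\mathbb Q$.
\end{lemma}

Fix such $J$ and $m$. Put $\Sigma^2:=\sum\omega_n^{-2}|_{\kappa=0}$ and $\Gamma:=3(1+m^{-1/2})\Sigma$, and define
\[
S_\kappa(y):=\sum b_n|a_n|,\qquad\mathcal T(\kappa,r):=\big\{y:\operatorname{dist}_\kappa(y,\{S_\kappa\le r\})<r\big\}.
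\]
The frequencies increase with $\kappa$, so \eqref{modal} gives
\begin{equation}\label{zb}
|z|\le\Sigma\Big(\sum b_n^2|a_n|^2\Big)^{1/2}\le\Sigma S_\kappa(y)\le\Sigma m^{-1/2}\|y\|_\kappa .
\end{equation}
Hence $|z|<\Gamma r$ on $\mathcal T(\kappa,r)$. By Lemma \ref{spec}, $S_\kappa(y)$ is continuous in $(\kappa,y)$. So the condition $y\in\mathcal T(\kappa,r)$ is open in $(\kappa,y)$.

We say that $(k_1,k_2)$ has \emph{type} $(\kappa,r)$ if both functions are smooth, with bounded derivatives of every positive order, and:
\begin{itemize}
\item $1<\inf k_1'\le\sup k_1'<2$, and $k_1(s)=\kappa s$ for $|s|\le\Gamma r$;
\item $k_2$ is odd, $k_2=0$ on $[-r,r]$, and $k_2'>0$ elsewhere.
\end{itemize}

\begin{lemma}\label{trap}
Let $(k_1,k_2)$ have type $(\kappa,r)$, and let $y(0)\in\mathcal T(\kappa,r)$. Then $y$ remains in $\mathcal T(\kappa,r)$, and
\begin{equation}\label{imp}
|e^{-i\omega_nt}a_n(t)-a_n(0)|\le\frac{b_n}{2r}\|y(0)\|_\kappa^2 .
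\end{equation}
The limit $W:=\lim_{t\to\infty}(e^{-i\omega_nt}a_n(t))_n$ exists in $\ell^2$ and depends continuously on $y(0)$. It satisfies $\|W\|\le\|y(0)\|_\kappa$ and $|\sum b_n\Real(W_ne^{i\omega_nt})|\le r$ for all $t$.
\end{lemma}

\begin{proof}
In $\mathcal T(\kappa,r)$ the spring is linear, so the $\kappa$-distance between two solutions does not increase. The undamped oscillations with $S_\kappa\le r$ are solutions. This proves the invariance.

Since $r|k_2(\dot z)|\le\dot zk_2(\dot z)$, we have $\int_0^\infty|k_2(\dot z)|\le\|y(0)\|^2_\kappa/(2r)$. With \eqref{modal} this gives \eqref{imp} and the existence of $W$. The map $y(0)\mapsto W$ is nonexpansive and fixes $0$.

The function $\zeta(t)=\sum b_n\Real(W_ne^{i\omega_nt})$ is almost periodic, and $\dot z-\zeta\to0$. If $|\zeta|>r$ somewhere, then $|k_2(\dot z)|$ is bounded below on a set of infinite measure. This contradicts its integrability.
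\end{proof}

We call a triple $(k_1,k_2,y_0)$ \emph{trapped at level} $r$ if $(k_1,k_2)$ has type $(\kappa,r)$ for some $\kappa$, and there are $T\ge0$ and $N$ with
\begin{equation}\label{trapped}
y(T)\in\mathcal T(\kappa,r),\qquad|a_N(T)|-\frac{b_N}{2r}\|y(T)\|_\kappa^2>1.
\end{equation}
By \eqref{imp} and the monotonicity of $V$, we then have $V\ge1/2$ for all $t\ge0$.

\begin{proposition}\label{step}
Let $(k_1,k_2,y_0)$ be trapped at level $r$, and let $j\in\mathbb N$. There is a triple $(\tilde k_1,\tilde k_2,\tilde y_0)$, trapped at a level $r'\le r/2$, such that $\tilde k_2'\ge k_2'$ and
\[
\|\tilde y_0-y_0\|\le2^{-j},\qquad\|(\tilde k_i-k_i)^{(l)}\|_\infty\le2^{-j}\quad(i=1,2,\ \ 1\le l\le j).
\]
\end{proposition}

\begin{proof}
\underline{\emph{Step 1 (resonance and phase):}} Choose $R,\eps>0$ and $0<r'\le r/2$ with
\begin{equation}\label{const}
\|y(T)\|_\kappa<R,\qquad|a_N(T)|-\frac{b_N}{2r}\|y(T)\|_\kappa^2>1+3\eps,\qquad8\Gamma r'<\frac{\eps b_N}{\omega_N}.
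\end{equation}
Fix an even function $\chi\in C_c^\infty(\R;[0,1])$ with $\chi(s)=0$ for $|s|\le\Gamma r'$ and $\chi(s)=1$ for $2\Gamma r'\le|s|\le\Gamma R$. Fix a smooth odd function $Q$ that is affine for large $s$ and satisfies
\[
Q=0\ \text{ on }[-r',r'],\qquad Q'>0\ \text{ elsewhere},\qquad sQ(s)\ge s^2-2r'^2 .
\]

Next choose a small $\sigma>0$ and a small interval $I$ around $\kappa$. Then take $M$ large, and let $\tilde\kappa\in I$ and $k\asymp M^2$ be given by Lemma \ref{res}. From now on all modal quantities refer to $\tilde\kappa$. Put $k_1^*(s)=k_1(s)+(\tilde\kappa-\kappa)s$. Then $(k_1^*,k_2)$ has type $(\tilde\kappa,r)$.

For complex $\xi$ with $|\xi|\le2\sigma$, let $y_\xi$ be the state $y(T)$ with its $M$-th coordinate replaced by $\xi$. The $M$-th coordinate of $y(T)$ tends to $0$ as $M\to\infty$, uniformly in $\tilde\kappa$, by Dini's theorem. So $y_\xi$ is as close to $y(T)$ as we wish. In particular, $y_\xi\in\mathcal T(\tilde\kappa,r)$, and \eqref{const} holds for $y_\xi$ and $\tilde\kappa$.

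Let $W(\xi)$ be the limit in Lemma \ref{trap} for the laws $(k_1^*,k_2)$ and the initial state $y_\xi$. By \eqref{imp}, $|W_N|>1+3\eps$, and $|W_M-\xi|\le\sigma$ for large $M$. Hence
\[
\xi\mapsto\xi-W_M(\xi)+\sigma\big(W_N(\xi)/|W_N(\xi)|\big)^k
\]
maps the disc $|\xi|\le2\sigma$ continuously into itself. Take a fixed point $\xi$. Then $W_n=x_n^0e^{i\vartheta_n}$ with
\[
x_n^0\ge0,\qquad x_N^0>1+3\eps,\qquad x_M^0=\sigma,\qquad\vartheta_M=k\vartheta_N,\qquad\|x^0\|<R.
\]
Let $\tilde y_0$ be the initial value whose solution for $(k_1^*,k_2)$ equals $y_\xi$ at time $T$. It exists because the laws are globally Lipschitz. It is as close to $y_0$ as we wish, by continuous dependence.

Consider the compact group
\[
\mathbb T:=\{\theta\in(\R/2\pi\mathbb Z)^{\mathbb N}:\theta_M=k\theta_N\},
\]
with Haar mean $\E$. By Lemma \ref{res} and the Kronecker--Weyl theorem, the flow $\theta\mapsto\theta+\omega t$ on $\mathbb T$ is minimal and uniquely ergodic. Since $\vartheta$ and $0$ lie in $\mathbb T$, the last assertion of Lemma \ref{trap} yields $\sum b_nx_n^0\le r$.

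The new laws will be
\[
\tilde k_1=k_1^*+\eta P,\qquad\tilde k_2=k_2+\eta\mu Q,
\]
where $P(s):=-(-1)^{k/2}s^k\chi(s)$, $\mu:=(2\Gamma r')^k$, and $\eta>0$ is chosen last. For small $\eta$ they have type $(\tilde\kappa,r')$ and satisfy the required bounds.

\underline{\emph{Step 2 (the averaged system):}} For real $x\in\ell^2$ and $\theta\in\mathbb T$ put
\[
Z=\sum\frac{b_n}{\omega_n}x_n\sin\theta_n,\qquad Y=\sum b_nx_n\cos\theta_n .
\]
These are the tip position and velocity of the state $a_n=x_ne^{i\theta_n}$. Let $x(\tau)$ solve the globally Lipschitz system
\begin{equation}\label{av}
\begin{gathered}
x_n'=F_n-\mu G_n,\qquad x(0)=x^0,\\
F_n:=-b_n\E[P(Z)\cos\theta_n],\qquad G_n:=b_n\E[Q(Y)\cos\theta_n].
\end{gathered}
\end{equation}
Put $\mathcal D:=\E[YQ(Y)]=\sum x_nG_n$. In this step the constants $C$ are independent of $M$ and $\tilde\kappa$. We record four facts.

(a) \emph{We have $F_n=0$ for $n\ne N,M$, and $x_NF_N+x_MF_M=0$.} For $n\neq N,M$, the substitution $\theta_n\mapsto\pi-\theta_n$ preserves $Z$ and changes the sign of $\cos\theta_n$. Moreover $\sum x_nF_n=-\E[P(Z)Y]=0$, because $Y$ is the derivative of $Z$ along the flow.

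(b) \emph{We have $x_nG_n\ge0$ for all $n$.} Indeed, $G$ is the gradient of the convex function $x\mapsto\E\int_0^YQ$. This function is even in $x_n$ for $n\ne M$, by the shift $\theta_n\mapsto\theta_n+\pi$, which is allowed for $n=N$ since $k$ is even. It is also even under $x\mapsto-x$, hence even in $x_M$.

By (a) and (b), $x_N^2+x_M^2$ and all $|x_n|$ with $n\ne N,M$ are nonincreasing. Also $(\|x\|^2)'=-2\mu\mathcal D$. Hence $\|x\|<R$, $|Z|\le\Gamma R$, $\mathcal D\le C$, and $\mu\int_0^\infty\mathcal D\le R^2/2$.

(c) \emph{We have $F_M\ge-b_M\mu$ always, and $F_M\ge b_M(2^k-1)\mu$ if $|x_N|\ge\eps$.} To see this, expand $Z^k$ and average over $\theta_N$. The function $\sin^l(k\theta_N)\cos(k\theta_N)$ has mean zero and contains only frequencies divisible by $k$. So it is orthogonal to $\sin^{l'}\theta_N$ for $l'<k$. Therefore
\[
\E[Z^k\cos k\theta_N]=(-1)^{k/2}\Big(\frac{b_Nx_N}{2\omega_N}\Big)^k.
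\]
Since $|Z^k(1-\chi(Z))|\le\mu$, we get $F_M\ge b_M[(b_Nx_N/2\omega_N)^k-\mu]$. Now use \eqref{const}.

(d) \emph{We have $F_M\ge-Cb_M\mu\mathcal D$ and $|G_M|\le Cb_M\mathcal D$.} The second bound follows from $r'|Q(Y)|\le YQ(Y)$. If $F_M\ne0$, then $|Z|>\Gamma r'$ somewhere. By \eqref{zb}, $\E[Y^2]=\frac12\sum b_n^2x_n^2\ge4r'^2$. Hence $\mathcal D\ge2r'^2$, and the first bound follows from (c).

From (d) we obtain, for $\tau\le\tau'$,
\begin{equation}\label{xM}
x_M(\tau')\ge x_M(\tau)+\int_\tau^{\tau'}\max(F_M,0)-Cb_M .
\end{equation}
For large $M$ we have $Cb_M<\sigma$, so $x_M>0$ at all times. By (a)--(c), $|x_N|$ decreases whenever $|x_N|\ge\eps$. Thus $|x_N|\le x_N^0$.

The function $s\mapsto b_Ns+b_M((x_N^0)^2+\sigma^2-s^2)^{1/2}$ is nondecreasing on $[0,x_N^0]$ once $b_MR\le b_N\sigma$. It follows that $b_N|x_N|+b_Mx_M\le b_Nx_N^0+b_M\sigma$, and so
\begin{equation}\label{inside}
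\sum b_n|x_n(\tau)|\le r\qquad\text{for all }\tau\ge0.
\end{equation}

By (c), \eqref{xM} and $x_M<R$, the value $x_N=\eps$ is reached at a time $\tau_1$ with
\[
\mu\tau_1\le\frac R{b_M(2^k-1)}.
\]
The right side tends to $0$ as $M\to\infty$, since $b_M\asymp1/M$ and $k\asymp M^2$. Up to time $\tau_1$, the quantity $x_N^2+x_M^2$ loses at most $C\mu\tau_1$. So $x_M(\tau_1)\ge1+2\eps$ for large $M$. By \eqref{xM}, $x_M\ge1+\eps$ on $[\tau_1,\infty)$. We now fix $M$, requiring in addition that $b_MR^2/(2r')<\eps/2$.

The orbit of $x$ is precompact, since $|x_n|\le x_n^0$ for $n\ne M$. As $\mathcal D$ is integrable, there is a limit point $x^*$ at which $\mathcal D=0$, that is, $|Y|\le r'$ on $\mathbb T$. Choosing each $\theta_n\in\{0,\pi\}$ suitably, and using $x_M^*>0$, we find $\sum b_n|x_n^*|\le r'$. Fix $\tau_2\ge\tau_1$ with $\|x(\tau_2)-x^*\|<r'/2$.

\underline{\emph{Step 3 (averaging):}} Let $(a_n)$ now be the solution for $(\tilde k_1,\tilde k_2,\tilde y_0)$. Put
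\[
\theta(t)=\vartheta+\omega(t-T),\qquad\alpha_n=a_ne^{-i\theta_n},\qquad\beta_n=b_ne^{-i\theta_n}.
\]
For $\eta=0$ we have $\alpha(t)\to x^0$. So $\|\alpha(T_1)-x^0\|$ is as small as we wish if we take first $T_1\geq T$ large and then $\eta$ small.

On $[T_1,T_1+\tau_2/\eta]$ we compare $\alpha$ with $\hat x(t)=x(\eta(t-T_1))$. Evaluate $Z$ and $Y$ at $(\hat x(t),\theta(t))$, and define
\[
\varrho(t):=\int_{T_1}^t\Big(\dot{\hat x}+\eta\big[P(Z)+\mu Q(Y)\big]\beta\Big)\,ds .
\]
The function $P(Z)+\mu Q(Y)$ is even in $\theta$. By \eqref{av}, the integrand therefore equals $\eta H(\eta(s-T_1),\theta(s))$ for a continuous function $H:[0,\tau_2]\times\mathbb T\to\ell^2$ with $\E H(\tau,\cdot)=0$. Split $[0,\tau_2]$ into short intervals, freeze $\tau$ on each, and use unique ergodicity. This shows that $\varrho_*:=\sup\|\varrho\|\to0$ as $\eta\to0$.

As long as $\|\alpha-\hat x\|<r$, the solution lies in $\mathcal T(\tilde\kappa,r)$ by \eqref{inside}, so that $k_1^*(z)=\tilde\kappa z$. Then $\gamma:=\alpha-\hat x+\varrho$ satisfies
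\[
\dot\gamma=-k_2(\dot z)\beta-\eta\big[P(z)-P(Z)+\mu Q(\dot z)-\mu Q(Y)\big]\beta .
\]
We have $\Real\la\alpha-\hat x,\beta\ra=\dot z-Y$. Also $k_2(\dot z)(\dot z-Y)\ge0$, because $|Y|\le r$ by \eqref{inside}. Consequently
\[
\frac d{dt}\|\gamma\|^2\le C\varrho_*|k_2(\dot z)|+C\eta\|\gamma\|(\|\gamma\|+\varrho_*).
\]
Since $r|k_2(\dot z)|\le\dot z\tilde k_2(\dot z)$, identity \eqref{V} bounds $\int_0^\infty|k_2(\dot z)|$ uniformly for small $\eta$. Gronwall's lemma gives
\[
\|\gamma\|^2\le C\big(\|\alpha(T_1)-x^0\|^2+\varrho_*+\varrho_*^2\big),
\]
with $C$ independent of $T_1$ and $\eta$. For suitable $T_1$ and $\eta$, the condition $\|\alpha-\hat x\|<r$ therefore persists on the whole interval, and $\alpha(T_1+\tau_2/\eta)$ is arbitrarily close to $x(\tau_2)$.

At this time the solution lies in $\mathcal T(\tilde\kappa,r')$, has $\tilde\kappa$-norm less than $R$, and satisfies $|a_M|>1+\eps/2$. This is \eqref{trapped}, with $M$ and $r'$ in place of $N$ and $r$.
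\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Start with laws of type $(3/2,1)$, and with the state whose only nonzero coordinate is $a_N=2$. For large $N$ this triple is trapped at level $1$, with $T=0$. Apply Proposition \ref{step} successively for $j=1,2,\dots$

The initial values converge in $\HH$. The laws vanish at $0$, and their derivatives of each positive order converge uniformly. So the limit laws are smooth, $1\le k_1'\le2$, and $k_2$ is odd. The derivatives of the dampers increase with $j$ and the levels tend to $0$. Hence $k_2'(s)>0$ for $s\ne0$.

The solutions converge on bounded time intervals, so the limit solution satisfies $V\ge1/2$ for all $t$. As $V\le C\|y\|^2$, its norm is bounded below. Finally $\Pi=0$ and $\mathcal E=\{0\}$, so Lemma \ref{weak} gives $y(t)\rightharpoonup0$.
\end{proof}

\begin{remark}
The damper just constructed vanishes to infinite order at $0$. Theorems \ref{T1} and \ref{T3} thus leave open the case of $W^{2,\infty}_{\rm loc}$ springs with dampers of finite order $p>6$. We also do not know whether $y_0$ in Theorem \ref{T3} can be chosen in $D(A)$.
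\end{remark}

\appendix

\section{Spectral results}\label{appA}

Asymptotics of this kind are standard for beams with a payload; see \cite{GI}. We include the computation in the form used above.

\begin{proof}[Proof of Lemma \ref{spec}]
Put $\omega=\nu^2$, $\mu=(m\nu^4-\kappa)/\nu^3$ and $\iota=J\nu^3$. A solution of \eqref{eig} has the form
\[
\phi=C_1(\cosh\nu x-\cos\nu x)+C_2(\sinh\nu x-\sin\nu x).
\]
If $\phi(1)=0$, then also $\phi'''(1)=0$. By \cite[Lemma 5.6]{MSA}, such a mode exists exactly when $J\in\mathscr J$, and it is then unique up to a factor.

A multiple frequency would have a mode with $\phi(1)=0$. So the frequencies are simple if $J\notin\mathscr J$. They are also simple if $\kappa=0$, since the coefficient of $C_1$ in the last condition of \eqref{eig} is then a nonzero multiple of $\sinh\nu-\sin\nu+\mu(\cosh\nu-\cos\nu)>0$.

The two conditions at $x=1$ have a nonzero solution exactly when
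\begin{align*}
1+\cos\nu\cosh\nu&+\mu(\cos\nu\sinh\nu-\sin\nu\cosh\nu)\\
&-\iota(\sin\nu\cosh\nu+\cos\nu\sinh\nu)+\mu\iota(1-\cos\nu\cosh\nu)=0.
\end{align*}
After division by $\mu\iota\cosh\nu$ this reads $\cos\nu=O(1/\nu)$, and the derivative of the remainder is also $O(1/\nu)$. Hence the large roots are $(j+\frac12)\pi+O(1/j)$, one for each large $j$. This proves the statements on $\omega_n$.

Now write
\[
\phi=\gamma_1\big(e^{-\nu x}-\cos\nu x+\sin\nu x\big)+\gamma_2\big(e^{-\nu(1-x)}-e^{-\nu}(\cos\nu x+\sin\nu x)\big),
\]
with $\gamma_1^2+\gamma_2^2=1$. The third boundary condition gives $\phi'(1)=O(\nu^{-2})$, so $\gamma_2=-\gamma_1\sin\nu+O(1/\nu)$. Therefore $|\gamma_1|\asymp1$ and
\[
\nu^{-3}\phi'''(1)=-2\gamma_1\sin\nu+O(1/\nu).
\]
The last boundary condition now gives $|\phi(1)|\asymp1/\nu$, while $(\phi,\phi)_*\asymp1$. All these estimates are uniform for $\kappa\in[0,2]$.
\end{proof}

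\section{Deferred proof}\label{appB}

\begin{proof}[Proof of Lemma \ref{res}]
\underline{\emph{Step 1 (the pinned beam):}} Replace the last condition in \eqref{eig} by $\phi(1)=0$. This is a positive self-adjoint problem with compact resolvent. Let $\sigma_1<\sigma_2<\dots$ be its eigenvalues $\omega^2$. We claim that the numbers $\sqrt{\sigma_j}$ are rationally independent for all but countably many $J$.

For $\lambda\ge0$ let $\phi$ solve
\[
\phi''''=\lambda\phi,\qquad\phi(0)=\phi'(0)=\phi(1)=0,\qquad\phi''(0)=1.
\]
It is analytic in $\lambda$. Integration by parts gives, with boundary values at $x=1$,
\[
\phi''\,\partial_\lambda(\lambda\phi')-\lambda\phi'\,\partial_\lambda\phi''=\phi''\phi'+\lambda\int_0^1\phi^2=\int_0^1(\phi'')^2>0.
\]
So $\phi''(1)+i\lambda\phi'(1)$ never vanishes. Its argument modulo $\pi$ lifts to an analytic function $\Theta(\lambda)$ with $\Theta(0)=0$ and $\Theta'>0$. The eigenvalues are the solutions of $\cot\Theta=J$. Thus $\Theta$ maps $[0,\infty)$ onto itself, and
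\[
\sigma_j=\Theta^{-1}(\vartheta+(j-1)\pi),\qquad\vartheta=\operatorname{arccot}J.
\]
Consider a nontrivial finite rational combination of the $\sqrt{\sigma_j}$, with lowest index $j_0$. It extends analytically to $\vartheta>-(j_0-1)\pi$. At the left endpoint its first term has an unbounded derivative, and the other terms do not. So it has only countably many zeros, and the claim follows. Fix $J\notin\mathscr J$ with this independence property.

\underline{\emph{Step 2 (the frequency equation):}} For $\lambda\ge0$ different from all $\sigma_j$, let $u$ solve
\[
u''''=\lambda u,\qquad u(0)=u'(0)=0,\qquad u(1)=1,\qquad u''(1)=J\lambda u'(1).
\]
Put $H(\lambda):=-u'''(1)$. Then $H(0)=3$, and integration by parts gives
\[
H'(\lambda)=-\int_0^1u^2-Ju'(1)^2<0 .
\]
For a pinned mode $\phi$ with eigenvalue $\sigma_j$ we similarly have
\[
(\lambda-\sigma_j)\Big(\int_0^1u\phi+Ju'(1)\phi'(1)\Big)=-\phi'''(1).
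\]
The right side is nonzero since $J\notin\mathscr J$. Hence $|H'(\lambda)|\ge c(\lambda-\sigma_j)^{-2}$ near $\sigma_j$, and $H$ has a pole there. The same identity shows that $\sigma_j$ is never an eigenvalue of \eqref{eig}.

Put $\sigma_0=0$. For $m>0$ and $\kappa>-3$, the number $\lambda_n=\omega_n^2$ is therefore the unique solution of
\[
H(\lambda)=m\lambda-\kappa\qquad\text{in }(\sigma_{n-1},\sigma_n).
\]
It is analytic in $(m,\kappa)$ and strictly increasing in $\kappa$. By this interlacing and Lemma \ref{spec}, $\sigma_{n+1}/\sigma_n\to1$.

\underline{\emph{Step 3 (no further resonances):}} Consider integers $N<M$ and $k\ge2$ with $\lambda^*:=\sigma_{M-1}/k^2\in(\sigma_{N-1},\sigma_N)$. For $\lambda>\lambda^*$ put
\[
m(\lambda):=\frac{H(k^2\lambda)-H(\lambda)}{(k^2-1)\lambda},\qquad\kappa(\lambda):=m(\lambda)\lambda-H(\lambda).
\]
Let $I_{N,M,k}$ be the largest interval with left endpoint $\lambda^*$ on which $\lambda<\sigma_N$, $k^2\lambda<\sigma_M$, $m(\lambda)>0$ and $\kappa(\lambda)>-3$. For the parameters $(m(\lambda),\kappa(\lambda))$ we have $\lambda_N=\lambda$ and $\lambda_M=k^2\lambda$, and all $\omega_n$ are analytic in $\lambda\in I_{N,M,k}$.

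As $\lambda\downarrow\lambda^*$, we have $m(\lambda)\to\infty$ and $\kappa(\lambda)/m(\lambda)\to\lambda^*$. Hence $\lambda_n\to\sigma_n$ for $n<N$, and $\lambda_n\to\sigma_{n-1}$ for $n>N$. So the frequencies $\omega_n$, $n\ne M$, tend to the numbers $\sqrt{\sigma_j}$, $j\ne M-1$, and $\sqrt{\sigma_{M-1}}/k$. These limits are rationally independent by Step 1. By analyticity, the $\omega_n$, $n\ne M$, are rationally independent for all but countably many $\lambda\in I_{N,M,k}$.

We exclude the values $m(\lambda)$ at these exceptional $\lambda$, for all triples $(N,M,k)$. This removes countably many masses.

\underline{\emph{Step 4 (existence of resonances):}} Let $m$ be a remaining mass, and let $[\kappa_1,\kappa_2]\subset I$ with $\kappa_1<\kappa_2$. Then
\[
\frac{\omega_M}{\omega_N}(\kappa_1)-\frac{\omega_M}{\omega_N}(\kappa_2)\ge\frac{\sqrt{\sigma_{M-1}}}{\omega_N(\kappa_1)}-\frac{\sqrt{\sigma_M}}{\omega_N(\kappa_2)}\longrightarrow\infty\qquad(M\to\infty).
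\]
For large $M$, the ratio $\omega_M/\omega_N$ therefore equals an even integer $k$ at some $\kappa\in[\kappa_1,\kappa_2]$. For this $\kappa$ we have $m(\lambda_N)=m$ and $\kappa(\lambda_N)=\kappa$. It remains to check that $\lambda_N\in I_{N,M,k}$.

The number $\lambda_N$ stays in a compact subset of $(\sigma_{N-1},\sigma_N)$, and $\lambda^*/\lambda_N=\sigma_{M-1}/\lambda_M\to1$. Uniformly for $\lambda\in(\lambda^*,\lambda_N]$, we thus have
\[
H(k^2\lambda)\ge m\lambda_M-\kappa,\qquad H(\lambda)=m\lambda_N-\kappa+o(1).
\]
Hence $m(\lambda)\ge m-o(1)>0$ and $\kappa(\lambda)\ge\kappa-o(1)>0$ on this interval. So $\lambda_N\in I_{N,M,k}$. It is not an exceptional point, because $m$ was not excluded.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABE} K.~Ammari, A.~Bchatnia and K.~El Mufti, Stabilization of the nonlinear damped wave equation via linear weak observability, arXiv:1503.04356.
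\bibitem{AT} K.~Ammari and M.~Tucsnak, Stabilization of second order evolution equations by a class of unbounded feedbacks, \emph{ESAIM Control Optim. Calc. Var.} 6 (2001), 361--386.
\bibitem{AK} D.~V.~Anosov and A.~B.~Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trans. Moscow Math. Soc.} 23 (1970), 1--35.
\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, \emph{Invent. Math.} 181 (2010), 39--113.
\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994), 207--209.
\bibitem{CZ} R.~Curtain and H.~Zwart, Stabilization of collocated systems by nonlinear boundary control, \emph{Systems Control Lett.} 96 (2016), 11--14.
\bibitem{DS} C.~M.~Dafermos and M.~Slemrod, Asymptotic behavior of nonlinear contraction semigroups, \emph{J. Funct. Anal.} 13 (1973), 97--106.
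\bibitem{FP} M.~Fkirine and L.~Paunonen, Polynomial stability of wind turbine tower models, preprint, 2025.
\bibitem{GI} B.-Z.~Guo and S.~A.~Ivanov, Boundary controllability and observability of a one-dimensional nonuniform SCOLE system, \emph{J. Optim. Theory Appl.} 127 (2005), 89--108.
\bibitem{Ha} A.~Haraux, Remarks on weak stabilization of semilinear wave equations, \emph{ESAIM Control Optim. Calc. Var.} 6 (2001), 553--560.
\bibitem{In} A.~E.~Ingham, Some trigonometrical inequalities with applications to the theory of series, \emph{Math. Z.} 41 (1936), 367--379.
\bibitem{MSA} M.~Mileti\'c, D.~St\"urzer and A.~Arnold, An Euler-Bernoulli beam with nonlinear damping and a nonlinear spring at the tip, arXiv:1411.7946.
\bibitem{MSAK} M.~Mileti\'c, D.~St\"urzer, A.~Arnold and A.~Kugi, Stability of an Euler-Bernoulli beam with a nonlinear dynamic feedback system, \emph{IEEE Trans. Automat. Control} 61 (2016), 2782--2795.
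\bibitem{PS} L.~Paunonen and D.~Seifert, Polynomial stability of non-linearly damped contraction semigroups, arXiv:2509.04275.
\bibitem{Pa} A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.
\bibitem{PV} M.~Pierre and J.~Vancostenoble, Strong decay for one-dimensional wave equations with nonmonotone boundary damping, \emph{Control Cybernet.} 29 (2000), no.~2.
\bibitem{Sl} M.~Slemrod, Weak asymptotic decay via a ``relaxed invariance principle'' for a wave equation with nonlinear, non-monotone damping, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 113 (1989), 87--97.
\bibitem{Zh} J.~Zhou, Meromorphic lifting and sharp resolvent growth for a boundary-damped Euler--Bernoulli beam with a tip body, arXiv:2612.03831.
\end{thebibliography}

\end{document}
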